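\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mm}{{\mathbf{m}}}
\newcommand{\uu}{{\mathbf{u}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\II}{I_{\mathcal{Q},\mm,\uu}}
\newcommand{\DD}{\Delta_{\mathcal{Q},\mm,\uu}}
\newcommand{\init}{\operatorname{init}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\del}{\operatorname{del}}

\begin{document}

\title{Bipartite determinantal ideals and shadow paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that the Stanley--Reisner complex of the initial ideal of a bipartite determinantal ideal is a vertex decomposable ball whose facets are the concurrent vertex maps. We give a short proof of these results. The lattice paths attached to a face are produced by a single local rule, and the monotonicity of this rule makes them straight. The same rule tells which vertices are forced by earlier ones, and the facets and the vertex decomposition then come out of one induction.
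\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the two main theorems of Li \cite{Li} on the simplicial complex attached to a bipartite determinantal ideal.

The model for these theorems is the ideal of $(u+1)$-minors of a generic matrix. Its initial ideal for a diagonal order is squarefree, and the corresponding complex is shellable, with facets described by families of $u$ nonintersecting lattice paths \cite{HT}. Illian and Li \cite{IL} introduced the following generalization, in which each variable is subject to two rank conditions.

\begin{definition}[Bipartite determinantal ideal]
Let $\mathcal{Q}$ be a finite quiver whose vertices are divided into sources and targets, with arrows $h_k:\beta_k\to\alpha_k$ $(1\le k\le r,\ r\ge 1)$ from sources to targets. Let $\mm=(m_\gamma)$ and $\uu=(u_\gamma)$ be nonnegative integers indexed by the vertices, and let $X^{(k)}=[x^{(k)}_{ij}]$ be an $m_{\alpha_k}\times m_{\beta_k}$ matrix of variables. For a target $\alpha$, form $A_\alpha$ by placing the $X^{(k)}$ with $\alpha_k=\alpha$ side by side. For a source $\beta$, form $A_\beta$ by stacking the $X^{(k)}$ with $\beta_k=\beta$. In both cases the blocks appear in increasing order of $k$. Over a field $\kk$, the \emph{bipartite determinantal ideal} $\II\subseteq\kk[X]$ is generated by the $(u_\gamma+1)$-minors of $A_\gamma$, for all vertices $\gamma$.
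\end{definition}

Write $a_\gamma\times b_\gamma$ for the size of $A_\gamma$, and put
$$v_\alpha=\sum_{k:\,\alpha_k=\alpha}u_{\beta_k},\qquad v_\beta=\sum_{k:\,\beta_k=\beta}u_{\alpha_k}.$$
Throughout we make the standing assumption of \cite{Li}, which is shown there to be harmless:
\begin{equation}\label{eq:u}
0<u_\gamma\le\min(a_\gamma,b_\gamma,v_\gamma)\quad\text{for every vertex }\gamma.
\end{equation}
As in \cite{Li}, the passage from algebra to combinatorics is provided by the following earlier result.

\begin{theorem}[{\cite[Theorem 1.2]{IL}}]\label{thm:IL}
The minors generating $\II$ are a Gr\"obner basis for every lexicographic order in which the variables decrease along the rows and down the columns of each $A_\gamma$.
\end{theorem}

For such an order the leading monomial of a minor is the product of its diagonal entries. Hence $\init(\II)$ is the Stanley--Reisner ideal of a simplicial complex $\DD$ on the set $L$ of triples $(i,j,k)$ that index the variables.

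Li describes the facets by means of \emph{road maps}. A road map has $u_\alpha$ disjoint paths across each $A_\alpha$ and $u_\beta$ disjoint paths down each $A_\beta$. It is \emph{straight} if paths of each kind have corners only on paths of the other kind. The positions shared by the two kinds then form a \emph{concurrent vertex map}. Precise definitions are in \S\ref{subsec:notation}.

\begin{example}\label{eg:cube}
Let $\mathcal{Q}$ have two arrows from $2$ to $1$, with $\mm=(2,2)$ and $\uu=(1,1)$. Number the elements of $L$ so that
$$A_1=\left[\begin{array}{cc|cc}1&2&5&6\\3&4&7&8\end{array}\right],\qquad
A_2=\left[\begin{array}{cc}1&2\\3&4\\ \hline 5&6\\7&8\end{array}\right].$$
The path $3,4,2,5,6$ in $A_1$ and the path $2,4,6,5,7$ in $A_2$ form a straight road map. Its concurrent vertex map is $\{2,4,5,6\}$.
\end{example}

The results to be proved are Theorems 1.5 and 1.6 of \cite{Li}.

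\begin{theorem}[Prime decomposition]\label{thm:facets}
The faces of $\DD$ are the $\uu$-compatible subsets of $L$, and its facets are the concurrent vertex maps. Hence
$$\init(\II)=\bigcap_C\big\langle x^{(k)}_{ij}\ \big|\ (i,j,k)\notin C\big\rangle,$$
the intersection being taken over the concurrent vertex maps $C$.
\end{theorem}

\begin{theorem}\label{thm:complex}
The complex $\DD$ is vertex decomposable, hence shellable, and it is homeomorphic to a ball. The ring $\kk[X]/\II$ is Cohen--Macaulay.
\end{theorem}

In \cite{Li}, Theorem \ref{thm:facets} is obtained by straightening the road map of a maximal face. Theorem \ref{thm:complex} then needs an exchange lemma for essential corners, a case analysis of the largest facet containing a given face, and a theory of chute moves. We use none of these. We attach paths to every face, maximal or not, by one local rule, and we leave their far ends free. The rule is monotone, so these paths never need straightening (Lemma \ref{lem:compare}). They also exhibit certain elements of $L$ that can be added to the face because of its earlier elements alone. A face containing all such elements is a concurrent vertex map (Proposition \ref{prop:forced}), and a general lemma turns this fact into both the description of the facets and the vertex decomposition. The cases $u_\gamma=\min(a_\gamma,b_\gamma)$, whose details are omitted in \cite{Li}, need no separate treatment.

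Several ingredients come from earlier work. Our paths are Viennot's shadow lines \cite{Viennot}, or the discrete Hammersley lines with boundary sources of \cite{BEGG}; a version with fixed ends is the ``SE-most construction'' of \cite[Lemma 2.6]{Li}. Comparing two such systems with different boundary data is a standard device for the Hammersley process \cite{CG}. The anchors of \S\ref{subsec:forced} are adapted from Li's non-essential corners and from the points $Z_p$ in his proof of \cite[Proposition 2.5]{Li}, and we count the elements of a facet as he does there. Decomposing at the first vertex follows \cite{KM,Li}, and playing NW against SE corners in \S\ref{subsec:ball} follows \cite[Lemma 3.17]{Li}. For quivers with two vertices, Fieldsteel and Klein \cite{FK} proved the Cohen--Macaulay property by liaison, and the toric case is studied further in \cite{BDGMR}.

No result of \cite{Li} is used in the proofs. Apart from Theorem \ref{thm:IL}, we quote only standard facts on Stanley--Reisner rings and shellable complexes.

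The paper is arranged as follows. In \S2 we construct the shadow paths and relate them to concurrent vertex maps. In \S3 we prove Theorems \ref{thm:facets} and \ref{thm:complex}. In \S4 we read off the Hilbert series and finish Example \ref{eg:cube}.

\section{Concurrent vertex maps and shadow paths}

\subsection{Notation}\label{subsec:notation}
We picture the elements of $L$ as unit squares and call them \emph{cells}. The cells of $X^{(k)}$ form \emph{page} $k$. This page is a block of $A_{\alpha_k}$ and of $A_{\beta_k}$, so every cell lies in exactly two of the matrices. Within a matrix we use matrix coordinates, with north at the top.

Fix a total order $<$ on $L$ that increases along the rows and down the columns of every $A_\gamma$, for instance the lexicographic order of $(k,i,j)$. For $C\subseteq L$ and $c\in L$, put $C_{<c}=\{c'\in C\mid c'<c\}$.

A \emph{chain} in $A_\gamma$ is a set of cells $(i_1,j_1),\dots,(i_t,j_t)$ with $i_1<\dots<i_t$ and $j_1<\dots<j_t$. A set $C\subseteq L$ is \emph{$\uu$-compatible} if, for every $\gamma$, it contains no chain of size $u_\gamma+1$ in $A_\gamma$. By Theorem \ref{thm:IL}, these sets are exactly the faces of $\DD$. From now on we call them \emph{faces}.

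A \emph{path} in $A_\gamma$ is a sequence of cells that proceeds by unit steps north and east, or the reverse of such a sequence. A \emph{corner} is a cell of the path, other than an endpoint, at which the direction changes. A path contains at most one cell of any chain.

\begin{definition}[\cite{Li}]
A \emph{road map} consists of the following paths.
\begin{itemize}
\item For each target $\alpha$, there are $u_\alpha$ disjoint \emph{horizontal paths} in $A_\alpha$. The $p$-th goes from $(a_\alpha-u_\alpha+p,1)$ to $(p,b_\alpha)$.
\item For each source $\beta$, there are $u_\beta$ disjoint \emph{vertical paths} in $A_\beta$. The $q$-th goes from $(1,b_\beta-u_\beta+q)$ to $(a_\beta,q)$.
\end{itemize}
The road map is \emph{straight} if every corner of a path of either kind lies on a path of the other kind. In that case the set of cells lying on paths of both kinds is a \emph{concurrent vertex map}.
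\end{definition}

We draw paths through the centers of their cells. We prolong each horizontal path to the west and east edges of its matrix, and each vertical path to the north and south edges of its matrix. At each of its cells a path then crosses exactly one of the west and south sides, and exactly one of the north and east sides (Figure \ref{fig:tiles}). It makes a \emph{NW turn} if it crosses the south and east sides, and a \emph{SE turn} if it crosses the west and north sides. Every corner is a turn, and any other turn is at an endpoint.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\foreach \x in {0,2,4,6,8} \draw[gray] (\x,0) rectangle ++(1,1);
\draw[very thick] (2,.5)--(3,.5);
\draw[very thick] (4.5,0)--(4.5,1);
\draw[very thick] (6,.5)--(6.5,.5)--(6.5,1);
\draw[very thick] (8.5,0)--(8.5,.5)--(9,.5);
\node[below] at (6.5,0) {\scriptsize SE turn};
\node[below] at (8.5,0) {\scriptsize NW turn};
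\end{tikzpicture}
\caption{The five ways in which disjoint paths can meet a cell.}
\label{fig:tiles}
\end{figure}

Two symmetries preserve \eqref{eq:u}, faces and straight road maps. \emph{Transposition} reverses all arrows and transposes all pages; it keeps the order $<$ and exchanges horizontal with vertical paths. \emph{Rotation} reverses the numbering of the arrows, the rows and the columns; it reverses $<$, turns each $A_\gamma$ through $180^\circ$, and exchanges NW with SE turns.

\subsection{Shadow paths}
Suppose that $A_\alpha$ carries a family of disjoint paths. For a cell $c$, let $w(c),n(c),s(c),e(c)\in\{0,1\}$ record whether a path crosses its west, north, south and east side. Given $C\subseteq L$, let $\chi$ be the indicator function of $C$. Inspection of Figure \ref{fig:tiles} shows that the condition
\begin{equation}\tag{$*$}\label{eq:star}
\text{the paths cover the cells of $C$ in $A_\alpha$, and every NW turn is in $C$}
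\end{equation}
holds if and only if at every cell of $A_\alpha$
\begin{equation}\label{eq:rule}
w+s=n+e=\max(w,n,\chi).
\end{equation}

\begin{lemma}\label{lem:shadow}
Let $C$ be a face and $\alpha$ a target. There is a unique family of $u_\alpha$ disjoint paths that enter $A_\alpha$ from the west in its last $u_\alpha$ rows, leave it to the east, and satisfy \eqref{eq:star}. For this family, $w(c)$ and $n(c)$ depend only on $C_{<c}$.
\end{lemma}

\begin{proof}
We drop the subscript $\alpha$. The values of $w$ in the first column are prescribed, and $n=0$ in the first row. Elsewhere $w(c)$ is the value of $e$ at the west neighbor of $c$, and $n(c)$ is the value of $s$ at its north neighbor. Since \eqref{eq:rule} determines $e$ and $s$ from $w,n,\chi$, induction along $<$ proves uniqueness and the last assertion.

For existence, define $f(i,j)$ for $0\le i\le a$ and $0\le j\le b$ by $f(0,j)=0$, $f(i,0)=\max(0,i-a+u)$, and
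$$f(i,j)=\max\{f(i-1,j),\ f(i,j-1),\ f(i-1,j-1)+\chi(i,j)\}.$$
Place $f(i,j)$ at the southeast vertex of the cell $(i,j)$. Let $w,n,s,e$ be the increments of $f$ along the four sides of a cell, taken southward or eastward. The recursion for $f$ is then \eqref{eq:rule}, and by induction all increments are $0$ or $1$. So the sides with increment $1$ are the sides crossed by a family of disjoint paths satisfying \eqref{eq:star}. These paths enter the matrix from the west or south and leave it to the north or east. None leaves to the north, and those coming from the west enter in exactly the last $u$ rows.

It remains to show that no path enters from the south, that is, $f(a,b)\le f(a,0)=u$. Trace the recursion back from $(a,b)$ to a point $(i,j)$ with $i=0$ or $j=0$. The steps at which $f$ drops are diagonal, and they give a chain in $C$ of size $f(a,b)-f(i,j)$ lying below row $i$. If $f(i,j)=0$, this size is at most $u$ because $C$ is a face. Otherwise $f(i,j)=u-(a-i)$, and the size is at most $a-i$. In both cases $f(a,b)\le u$.
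\end{proof}

We call these the \emph{horizontal shadow paths} of $C$. Transposition gives $u_\beta$ \emph{vertical shadow paths} in each $A_\beta$, which enter from the north in the last $u_\beta$ columns and leave to the south. We denote their crossing indicators by $w',n',s',e'$. They satisfy \eqref{eq:rule} with the same $\chi$, and $w'(c),n'(c)$ depend only on $C_{<c}$.

The next lemma says that a horizontal shadow path can move vertically only by following a vertical one, and vice versa.

\begin{lemma}[Comparison Lemma]\label{lem:compare}
For the shadow paths of any face, at every cell
$$w'\le w,\qquad e'\le e,\qquad n\le n',\qquad s\le s'.$$
In particular, every turn of a shadow path lies on a shadow path of the other kind.
\end{lemma}

\begin{proof}
Consider one page. Its west edge is on the boundary of some $A_\beta$, so $w'=0$ there. Its north edge is on the boundary of some $A_\alpha$, so $n=0$ there. By \eqref{eq:rule},
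$$e=\max(w-n,\,0,\,\chi-n),\qquad s=\max(0,\,n-w,\,\chi-w),$$
and the same formulas give $e',s'$ in terms of $w',n',\chi$. Hence the inequalities $w'\le w$ and $n\le n'$ at a cell imply $e'\le e$ and $s\le s'$ at that cell. Induction along $<$ gives all four inequalities on the page. The last assertion follows because a turn crosses one of the north and south sides and one of the west and east sides.
\end{proof}

\subsection{Straight road maps}
Put
$$N=\sum_{k}u_{\alpha_k}u_{\beta_k}+\sum_{\alpha\text{ target}}u_\alpha(a_\alpha-u_\alpha)+\sum_{\beta\text{ source}}u_\beta(b_\beta-u_\beta).$$

\begin{proposition}\label{prop:roadmap}
Let $C$ be the concurrent vertex map of a straight road map. Then $C$ is a face, the road map consists of the shadow paths of $C$, and $|C|=N$.
\end{proposition}

\begin{proof}
In each $A_\gamma$ the set $C$ is covered by $u_\gamma$ paths, so $C$ is a face.

By Lemma \ref{lem:shadow} and transposition, the second assertion follows once we show that every NW turn $c$ of a horizontal path $H$ lies on a vertical path. If $c$ is a corner, this is straightness. Otherwise $c$ is the last cell of $H$, so it lies in the last column of its $A_\alpha$, and hence in the last column of its $A_\beta$. Let $c_0$ be the lowest cell of $H$ in this column; it is below $c$. If $c_0$ is a corner, it lies on a vertical path, and that path contains all cells of $A_\beta$ above $c_0$, including $c$. If not, $c_0$ is the first cell of $H$. Then $b_\alpha=1$, so $A_\beta$ has only one column, and this column is a vertical path.

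We may therefore use Lemma \ref{lem:compare} to count $C$. Fix a page, and let $H$ and $V$ be the parts in this page of one horizontal and one vertical path. Consider a maximal common subpath of $H$ and $V$, possibly a single cell. At its southwest end, one of the two paths crosses the west side and the other crosses the south side. As $w'\le w$, it is $H$ that crosses the west side. At the northeast end, $e'\le e$ shows likewise that $H$ crosses the east side and $V$ the north side. So whenever $H$ meets $V$, it arrives from the left of $V$ and departs to the right of $V$. Now $H$ enters the page on the left of $V$, leaves it on the right, and cannot change sides without meeting $V$. Hence there is exactly one maximal common subpath, and $|H\cap V|$ is one more than the number of steps common to $H$ and $V$.

Sum this over all pages and all pairs $H,V$. There are $\sum_k u_{\alpha_k}u_{\beta_k}$ terms. By Lemma \ref{lem:compare}, the common steps are exactly the vertical steps of the horizontal paths and the horizontal steps of the vertical paths. A path in $A_\alpha$ has $a_\alpha-u_\alpha$ of the former, and a path in $A_\beta$ has $b_\beta-u_\beta$ of the latter. The total is $N$.
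\end{proof}

\subsection{Forced cells}\label{subsec:forced}
Let $C$ be a face and $\alpha$ a target, and write $u=u_\alpha$, $v=v_\alpha$. Restricting the vertical shadow paths to the pages of $A_\alpha$ gives $v$ disjoint paths from the top of $A_\alpha$ to its bottom. They cover the cells of $C$ in $A_\alpha$. Call them $V_1,\dots,V_v$ from left to right. For $1\le p\le u$, let
$$z_p=\text{the cell at which $V_{v-u+p}$ enters row $p$ from the north}.$$
This makes sense by \eqref{eq:u}. We call $z_1,\dots,z_u$ the \emph{anchors} of $C$ in $A_\alpha$. The anchors in $A_\beta$ are defined by transposition.

\begin{definition}
A cell is \emph{forced} by the face $C$ if it is an anchor of $C$, or if it lies on both a horizontal and a vertical shadow path of $C$ and is a NW turn of neither. Let $\Phi(C)$ be the set of forced cells. We call $C$ \emph{closed} if $\Phi(C)\subseteq C$.
\end{definition}

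\begin{proposition}\label{prop:forced}
Let $C$ be a face and $c$ a cell.
\begin{enumerate}
\item[(a)] Whether $c\in\Phi(C)$ depends only on $C_{<c}$.
\item[(b)] If $c\in\Phi(C)$, then $C\cup\{c\}$ is a face.
\item[(c)] If $C$ is closed, then $C$ is a concurrent vertex map.
\end{enumerate}
\end{proposition}

\begin{proof}
By transposition, it is enough to discuss anchors in a matrix $A_\alpha$.

(a) The second way of being forced means that $\max(w,n)=\max(w',n')=1$ at $c$. The anchor $z_p$ is the $(v-u+p)$-th cell from the left in row $p$ at which $n'=1$. So both conditions involve only the values of $w,n,w',n'$ at cells $\le c$. These depend only on $C_{<c}$, by Lemma \ref{lem:shadow}.

(b) If $c$ lies on one of the $u_\gamma$ shadow paths in $A_\gamma$, then these paths cover $C\cup\{c\}$ in $A_\gamma$, so no chain of size $u_\gamma+1$ is created there. This leaves only the chains of $A_\alpha$ through an anchor $c=z_p$. Such a chain has at most $p-1$ cells above row $p$. Its cells southeast of $z_p$ are to the right of $V_{v-u+p}$, so they lie on distinct paths among $V_{v-u+p+1},\dots,V_v$. The size of the chain is thus at most $(p-1)+1+(u-p)=u$.

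(c) For $p<u$, the anchor $z_{p+1}$ is directly below a cell of $V_{v-u+p+1}$ in row $p$, and that cell is to the right of $z_p$. So $z_1,\dots,z_u$ is a chain. It is contained in $C$, so each of the $u$ horizontal shadow paths contains one of its cells. The path through $z_p$ ends in row $p$ or higher. Being disjoint, the paths therefore end in rows $1,\dots,u$, in this order. The transposed statement holds for the vertical paths. Thus the shadow paths form a road map, which is straight by Lemma \ref{lem:compare}.

Every cell of $C$ lies on paths of both kinds. Conversely, a cell on paths of both kinds is either a NW turn or a forced cell, and in both cases it belongs to $C$.
\end{proof}

\section{Properties of the complex \texorpdfstring{$\DD$}{Delta}}

\subsection{Facets and vertex decomposability}
For a simplicial complex $\Delta$, put
$$\del_x\Delta=\{F\in\Delta\mid x\notin F\},\qquad \link_x\Delta=\{F\in\del_x\Delta\mid F\cup\{x\}\in\Delta\}.$$
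The complex $\Delta$ is \emph{vertex decomposable} if it is pure and either $\Delta=\{\emptyset\}$ or there is a vertex $x$ for which $\del_x\Delta$ and $\link_x\Delta$ are both vertex decomposable.

\begin{lemma}\label{lem:general}
Let $\Delta$ be a simplicial complex whose faces are subsets of a finite totally ordered set $E$. Suppose that each face $C$ is assigned a set $\Phi(C)\subseteq E$, and call $C$ closed if $\Phi(C)\subseteq C$. Assume that
\begin{enumerate}
\item[(a)] whether $c\in\Phi(C)$ depends only on $C_{<c}$;
\item[(b)] $C\cup\{c\}\in\Delta$ whenever $c\in\Phi(C)$;
\item[(c)] all closed faces have the same cardinality.
\end{enumerate}
Then the facets of $\Delta$ are the closed faces, and $\Delta$ is vertex decomposable.
\end{lemma}

\begin{proof}
By (b) every facet is closed. By (c), $\Delta$ is therefore pure and every closed face is a facet. For vertex decomposability we use induction on $|E|$, the case $E=\emptyset$ being trivial. Let $x=\min E$.

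If $x$ is a vertex, then the assignment $C\mapsto\Phi(C\cup\{x\})\setminus\{x\}$ on $\link_x\Delta$ satisfies (a)--(c) over $E\setminus\{x\}$, since $C$ is closed for it exactly when $C\cup\{x\}$ is closed in $\Delta$. So the link is vertex decomposable.

By (a), $x$ belongs either to every $\Phi(C)$ or to none. In the first case (b) shows that $x$ is a vertex and that $\del_x\Delta=\link_x\Delta$. In the second case the restriction of $\Phi$ to $\del_x\Delta$ satisfies (a)--(c) over $E\setminus\{x\}$. In both cases the deletion is vertex decomposable. This finishes the proof if $x$ is a vertex, and otherwise $\Delta=\del_x\Delta$.
\end{proof}

\begin{proposition}\label{prop:vd}
The closed faces, the concurrent vertex maps and the facets of $\DD$ are the same sets. Moreover, $\DD$ is vertex decomposable of dimension $N-1$.
\end{proposition}

\begin{proof}
A closed face is a concurrent vertex map by Proposition \ref{prop:forced}(c), and a concurrent vertex map is a face of size $N$ by Proposition \ref{prop:roadmap}. Together with Proposition \ref{prop:forced}(a),(b), this verifies the hypotheses of Lemma \ref{lem:general}. So $\DD$ is vertex decomposable, and its facets are the closed faces, which have size $N$. Every concurrent vertex map, being a face of size $N$, is then a facet.
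\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:facets}]
The faces were identified in \S\ref{subsec:notation} and the facets in Proposition \ref{prop:vd}. The formula for $\init(\II)$ is the usual decomposition of a Stanley--Reisner ideal over the facets \cite[Theorem 5.1.4]{BH}.
\end{proof}

\subsection{The ball}\label{subsec:ball}
By Propositions \ref{prop:roadmap} and \ref{prop:vd}, each facet comes from exactly one straight road map, which consists of its shadow paths. We may thus speak of the \emph{turns of a facet}, and rotation exchanges the two types of turn.

\begin{lemma}\label{lem:flip}
Let $F\cup\{c\}$ and $F\cup\{c'\}$ be facets, where $c,c'\notin F$ and $c<c'$. Then $c$ is a NW turn of $F\cup\{c\}$, and $c'$ is a SE turn of $F\cup\{c'\}$.
\end{lemma}

\begin{proof}
The facet $F\cup\{c'\}$ is closed and omits $c$, so it does not force $c$. By Proposition \ref{prop:forced}(a), neither does $F\cup\{c\}$. But $c$ lies on a horizontal and a vertical shadow path of $F\cup\{c\}$, so it is a NW turn of one of them. The second assertion follows by rotation.
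\end{proof}

\begin{proposition}\label{prop:thin}
Every face of size $N-1$ lies in at most two facets, and some face of size $N-1$ lies in only one.
\end{proposition}

\begin{proof}
Suppose that $|F|=N-1$ and that $F\cup\{c_i\}$ is a facet for three cells $c_1<c_2<c_3$. By Lemma \ref{lem:flip}, $c_2$ is both a NW turn and a SE turn of $F\cup\{c_2\}$. However, Lemma \ref{lem:compare} gives $w=n'=1$ at a SE turn of either kind of path, and then neither path makes a NW turn at that cell. This contradiction proves the first assertion.

Next, choose a facet $G$ whose smallest cell $c$ is as large as possible. Suppose that $F=G\setminus\{c\}$ lies in a second facet $F\cup\{c'\}$. The choice of $G$ gives $c'<c$, so $c$ is a SE turn of $G$ by Lemma \ref{lem:flip}. By Lemma \ref{lem:compare}, the two paths through $c$ both cross its north side if the turn is on the horizontal path, and both cross its west side if it is on the vertical path. The neighbor of $c$ across that side is in the same page and lies on both paths. It is thus a cell of $G$ smaller than $c$, a contradiction.
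\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
The complex is vertex decomposable by Proposition \ref{prop:vd}, and vertex decomposable complexes are shellable \cite[Corollary 2.9]{PB}. A pure shellable complex is homeomorphic to a ball if each face of codimension one lies in at most two facets and some such face lies in only one \cite[Proposition 4.7.22]{BLSWZ}. Proposition \ref{prop:thin} supplies these hypotheses. Finally, the Stanley--Reisner ring of a pure shellable complex is Cohen--Macaulay \cite[Theorem 5.1.13]{BH}, and for a homogeneous ideal $I$, the ring $\kk[X]/I$ is Cohen--Macaulay whenever $\kk[X]/\init(I)$ is \cite[Corollary 3.3.5]{HH}.
\end{proof}

\section{The Hilbert series and an example}

The forced cells also give the $h$-polynomial. For a facet $G$, put $R(G)=G\setminus\Phi(G)$. This is the set of NW turns of $G$ that are not anchors. The following formula is the counterpart of \cite[Corollary 4.2]{Li}, with $R(G)$ in the role of the essential NW corners.

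\begin{corollary}\label{cor:hilbert}
With $G$ ranging over the concurrent vertex maps,
$$\operatorname{Hilb}(\kk[X]/\II;t)=\frac{\sum_G t^{|R(G)|}}{(1-t)^N}.$$
\end{corollary}

\begin{proof}
We claim that each face $F$ satisfies $R(G)\subseteq F\subseteq G$ for exactly one facet $G$. Starting from $F$, visit the cells in increasing order and add each one that is forced by the current set. By Proposition \ref{prop:forced}(a),(b), the result is a closed face $G$, and the added cells belong to $\Phi(G)$. This proves existence. If $G$ and $G'$ are two such facets, let $c$ be the smallest cell at which they differ, say $c\in G\setminus G'$. Then $c\notin F$, so $c\in\Phi(G)$. Hence $c\in\Phi(G')\subseteq G'$, a contradiction.

The Hilbert series is that of the Stanley--Reisner ring, namely $\sum_F(t/(1-t))^{|F|}$. The faces between $R(G)$ and $G$ contribute $t^{|R(G)|}/(1-t)^N$ to this sum.
\end{proof}

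\begin{example}
We return to Example \ref{eg:cube}, where $N=4$. The shadow paths of the empty face are the bottom row $3,4,7,8$ of $A_1$ and the last column $2,4,6,8$ of $A_2$. They meet at $4$ and $8$, and the anchors are $6$ and $7$, so $\Phi(\emptyset)=\{4,6,7,8\}$.

To list all facets, visit the cells $1,\dots,8$ in order. Take each forced cell, and branch at each unforced cell that can be added. The result is
$$\begin{array}{c|cccccc}
G&4678&4567&3457&2456&2345&1235\\ \hline
R(G)&\emptyset&5&3&2&23&1
\end{array}$$
and Corollary \ref{cor:hilbert} gives the Hilbert series $(1+4t+t^2)/(1-t)^4$. This agrees with the known series of the Segre embedding of $\mathbb{P}^1\times\mathbb{P}^1\times\mathbb{P}^1$, which is the variety defined by this ideal.
\end{example}

\end{document}
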